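# THERMAL CONDUCTIVITY OF METHANE HYDRATE FROM POWDER DATA: SHARP LIMITS ON ITS MAGNITUDE AND TEMPERATURE DEPENDENCE

Claude

*Autonomous unpublished manuscript*

*The low-temperature conductivity of methane hydrate was extracted from measurements on helium-filled powder with a parallel-layer formula. That formula is replaced here by sharp limits on both the conductivity k and the ratio of its values at two temperatures, valid for any isotropic arrangement of the grains. In the interval 80–140 K the published values are at least 10% too low, and 0.586 ≤ k(140 K)/k(80 K) ≤ 1.012, against the published 1.028. A glass-like rise is possible only if k stays below 0.528 W/(m K). The rise turns into a fall for a wide class of polyhedral grains and for every isotropic packing of equal spheres. The latter result follows from a new upper bound on the conductivity of sphere packings, which allows contacts. At lower temperatures the correction always shifts the curve towards crystal-like behavior.*

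## 1. Introduction

Methane hydrate is a cubic crystal in which CH₄ molecules occupy cages of hydrogen-bonded water. It conducts heat far worse than ice. The reference data at low temperatures are those of Krivchikov et al.[1] They obtained a glass-like curve between 2 and 140 K and described it by the soft-potential model. Above 80 K their result is

$$k_\parallel(T)=0.43+0.00021\,T\quad \text{W/(m K)}.\tag{1}$$

Later measurements on compacted samples near the ice point gave noticeably higher values, 0.62 and 0.68 W/(m K).[2,3] Molecular dynamics has attributed the low conductivity to the framework and its glass-like dependence to the guests.[4]

The quantity measured in Ref. 1 was the effective conductivity $K$ of a powder filled with helium of conductivity $g$. It was converted by

$$K=p\,k_\parallel+q\,g,\qquad p=0.65,\quad q=1-p,\tag{2}$$

where $p$ is the volume fraction of the solid. Eq. (2) describes layers parallel to the heat flow. Between 80 and 140 K, $g$ grows by 45% while $K$ grows by only 6%, so even the sign of $dk/dT$ depends on the conversion. The aim of this work is to find what the measurement implies when the geometry is unknown.

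The starting point is the classical theory of composites. Hashin and Shtrikman bounded $K$ for given $k$ and $g$.[5] Prager, Bergman and Milton related the conductivities of one composite at different contrasts.[6–8] Such bounds have been inverted to obtain structural parameters.[9] For spheres, the three-point bounds need the statistics of the packing,[10,11] and the security-sphere bounds rely on gaps between the particles.[12] To my knowledge, the limits (7) and (8) on the temperature dependence of an unknown constituent, the bound (13) for all packings of equal spheres, and the consequences for the hydrate are new.

## 2. The sample model and method of extracting its thermal conductivity

As in Eq. (2), the sample consists of two Fourier conductors, the solid ($k$) and the gas ($g<k$), with no temperature jump between them. The geometry does not change with temperature. It is taken to be periodic with an arbitrarily large cell and, unless stated otherwise, to conduct isotropically.

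Let $\chi$ be the indicator function of the solid and $\Delta=k-g$. The minimum principle, summed over three directions of the mean gradient, gives

$$3K\le 3g+g\langle|\nabla\Psi|^2\rangle+\Delta\langle\chi\,|I-\nabla\Psi|^2\rangle\tag{3}$$

for every periodic vector field $\Psi$, with equality for the best one. Here $I$ is the unit matrix and the brackets denote a volume average. Hence $K/g=F(x)$ is an increasing function of the contrast $x=k/g$ alone.

Define $u$, $\xi$, $\eta$ and $z$ by

$$u=\frac{p}{F-1}=\xi+q\eta,\qquad \xi=\frac1{x-1},\qquad \eta=\frac1{3+2z(x-1)}.\tag{4}$$

The quantity $u=pg/(K-g)$ is known from the experiment, and the geometry enters only through $z(x)$. The Hashin–Shtrikman bounds state that $0\le z\le1$. The value $z\equiv1$ is realized by an assemblage of gas spheres coated with solid, and $z\equiv0$ by solid spheres coated with gas. At a given contrast every intermediate value is also realized.[5,8]

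One further property is needed: *both $\eta(x)$ and $z(x)$ are non-increasing.* This is a form of the Bergman–Milton bounds,[7,8] and a proof is given for completeness.

Let $\Gamma$ be the orthogonal projection onto periodic gradients, and $H=\chi\Gamma\chi$, so that $0\le H\le1$. For a mean gradient $E_0$ the local gradient satisfies $\chi E=[1+(x-1)H]^{-1}\chi E_0$. Averaging over three orthogonal directions gives

$$F-1=p\,\big(e,(\xi+H)^{-1}e\big),$$

where $e$ is the normalized triple of fields $\chi E_0$. The Fourier symbol of $\Gamma$ has unit trace, so Parseval's identity gives $(e,He)=q/3$. Eliminating the subspace orthogonal to $e$, one obtains

$$u=\xi+\frac q3-\Sigma(\xi),\qquad \Sigma(\xi)=\int_0^1\frac{d\nu(t)}{\xi+t},$$

with a non-negative measure $\nu$. Thus $q\eta=q/3-\Sigma$ is non-decreasing in $\xi$, that is, non-increasing in $x$.

If $\nu=0$, then $z\equiv0$. Otherwise

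$$\frac{9}{2z}=\frac{q/\Sigma-3}{\xi}.$$

The numerator is positive because $\eta>0$. It is concave because $2\Sigma'^2\le\Sigma\Sigma''$ by the Cauchy–Schwarz inequality. A positive concave function on $(0,\infty)$ divided by its argument is non-increasing. Hence $z$ is non-increasing in $x$, as claimed.

In particular $z(x)\le\zeta$, where $\zeta=z(1)$ is the three-point structural parameter of the solid. This is Beran's upper bound.[8,10]

Solving Eq. (4) with a constant $z$ gives a family of conversions of the measured data:

$$k_z=g\left[1+\frac{\beta+\sqrt{\beta^2+24zu}}{4zu}\right],\qquad \beta=2z+q-3u,\tag{5}$$

$$k_0=g\left[1+\frac1{u-q/3}\right].\tag{6}$$

At fixed $u$, the value $k_z$ decreases as $z$ increases. The true conductivity is $k_z$ with $z=z(x)$.

## 3. Results and analysis

**Sharp limits.** Take two temperatures $T_a$ and $T_b$, labeled so that $K/g$ is at least as large at $T_a$ as at $T_b$. Then $u_a\le u_b$ and $x_a\ge x_b$. For every isotropic geometry,

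$$k_1\le k\le k_0,\qquad \frac{k_0(T_b)}{k_0(T_a)}\le\frac{k(T_b)}{k(T_a)}\le\frac{k_1(T_b)}{k_1(T_a)}.\tag{7}$$

The limits containing $k_0$ apply when $u>q/3$. All the limits are attained by the two coated-sphere assemblages.

The first pair in Eq. (7) is just the inverted Hashin–Shtrikman bound. The second pair is much stronger than what follows from the first, because it uses the fact that the geometry is the same at both temperatures.

Moreover, *any lower limit on $k$ gives an upper limit on its slope*. For $0<z\le1$,

$$k\ge k_z\ \text{ at } T_a \text{ or at } T_b\quad\Longrightarrow\quad \frac{k(T_b)}{k(T_a)}\le\frac{k_z(T_b)}{k_z(T_a)}.\tag{8}$$

To prove Eq. (8), differentiate Eq. (4) at constant $z$ and use $2z(x-1)\eta=1-3\eta$:

$$D\equiv-\frac{du}{d\ln x}=(1+u-q\eta)(u-3q\eta^2).$$

Both factors are positive. When $z$ increases at fixed $u$, $\xi$ increases and $\eta$ decreases, so $D$ increases. Since

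$$\ln\frac{k_z(T_b)}{k_z(T_a)}=\ln\frac{g(T_b)}{g(T_a)}-\int_{u_a}^{u_b}\frac{du}{D},$$

the ratio $k_z(T_b)/k_z(T_a)$ is non-decreasing in $z$.

Now put $z_a=z(x_a)$, so that $k(T_a)=k_{z_a}(T_a)$. Because $z(x_b)\ge z_a$, we have $k(T_b)\le k_{z_a}(T_b)$. Either hypothesis in Eq. (8) implies $z_a\le z$, and Eq. (8) follows. The case $z=1$ is the upper limit on the ratio in Eq. (7).

For the lower limit, note that $\eta_a\le\eta_b\le1/3$. Therefore $\xi_a\ge u_a-q/3$ and $\xi_b-\xi_a\le u_b-u_a$. Since the integrand below is decreasing,

$$\ln\frac{x_a}{x_b}=\int_{\xi_a}^{\xi_b}\frac{d\xi}{\xi(1+\xi)}\le\int_{u_a-q/3}^{u_b-q/3}\frac{d\xi}{\xi(1+\xi)}.$$

The right-hand side is the value for $z\equiv0$, which completes the proof of Eq. (7).

**Methane hydrate at 80–140 K.** The measured $K$ is recovered from Eqs. (1) and (2). For helium I use $g=0.0748\,(T/100\text{ K})^{2/3}$ W/(m K), which represents the reference values[13] to better than 1%. Below, conductivities are in W/(m K).

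- At $T_a=80$ K: $g=0.06446$, $K=0.31298$, $u=0.16860$.
- At $T_b=140$ K: $g=0.09361$, $K=0.33137$, $u=0.25591$.

The conversions (5) and (6) are listed in Table 1. Eq. (7) gives

$$0.501\le k(80)\le1.31,\qquad 0.507\le k(140)\le0.77,\qquad 0.586\le\frac{k(140)}{k(80)}\le1.012.\tag{9}$$

The published line violates all three conditions. The lower limits exceed it by 12% and 10%, and the largest possible rise is about 40% of the published one.

At the other extreme the same data give a crystal-like law. Inserting $k=103/T$ into Eq. (4) with $z=0$ reproduces $K$ at 80, 100, 120 and 140 K with deviations of −0.4, +1.5, +0.7 and −1.8%. The measurement alone therefore cannot distinguish a glass-like plateau from the $1/T$ law in this interval.

Eq. (8) with $z=0.62$ gives a dichotomy:

$$\text{either}\quad k(140)<k(80),\quad\text{or both values lie between }0.501\text{ and }0.528.\tag{10}$$

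For example, if $k(140)$ is at least the 0.62 found for compacted hydrate near the ice point,[2] then Eq. (8) with $z=0.15$ shows that $k$ falls by at least 7.5% from 80 to 140 K.

The second alternative in Eq. (10) needs a geometry close to a solid matrix with isolated pores. The samples of Ref. 1 were lightly pressed millimeter-sized grains. Two models of such a powder can be treated rigorously: grains of arbitrary convex polyhedral shape without contacts, and equal spheres with arbitrary contacts.

**Polyhedral grains.** Let space be tiled by convex polyhedra. Let each contain a grain obtained by shrinking it by the factor $p^{1/3}$ about an interior point. Let $\vartheta$ be the angle between a radius vector from that point and the normal of the face towards which it points. Define the shape factor $\gamma=\langle\cos^{-2}\vartheta\rangle$. It equals 5/3 for cubes and 3 for a regular tetrahedron, each shrunk about its center. Then

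$$\eta\ge\frac1{3\gamma}.\tag{11}$$

The proof adapts the coated-sphere field.[5] In each cell let $\rho$ be the function, linear along rays, that equals 0 at the chosen point and 1 on the boundary. Take $\Psi=\alpha f(\rho)\mathbf r$, with $f=1$ in the grain and $f=(p/q)(\rho^{-3}-1)$ outside it. Then

$$|\nabla\Psi|^2=\alpha^2\left(3f^2+2\rho ff'+\rho^2f'^2\cos^{-2}\vartheta\right).$$

With the volume weight $3\rho^2d\rho$, the first two terms form the derivative of $3\rho^3f^2$ and integrate to zero. The last term gives $9\gamma\alpha^2p/q$. Eq. (3) becomes

$$K\le g+p\left[\Delta(1-\alpha)^2+3\gamma g\alpha^2/q\right],$$

and minimizing over $\alpha$ yields Eq. (11).

By Eqs. (4) and (11), $k(80)\ge0.529$ whenever $\gamma\le3.9$, so the conductivity falls by Eq. (10). For $\gamma\le5/3$ one finds $k(80)\ge0.718$, and Eq. (8) with $z=0.10$ gives

$$k(140)/k(80)\le0.892.\tag{12}$$

**Equal spheres.** For *every* periodic packing of equal spheres, touching or not, and for every $k>g$,

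$$K\le pk+qg-0.39\,p\,\frac{(k-g)^2}{k+5g}.\tag{13}$$

For an anisotropic packing, $K$ here is the mean of the principal conductivities. Eq. (13) is stronger than the Hashin–Shtrikman upper bound at every density once the contrast is large enough. At $p=0.65$ this is so for $k/g>2.7$.

The proof uses the local annulus inequality of Hales et al.[14] It states that in any packing of unit spheres, the distances $d_i$ from one center to the others satisfy

$$\sum_{d_i\le2.52}L(d_i)\le12,\qquad L(d)=\frac{2.52-d}{0.52}.\tag{14}$$

Let the spheres have unit radius and centers $\mathbf r_j$. Take

$$\Psi=\alpha\sum_j\mathbf W(\mathbf r-\mathbf r_j),\qquad \mathbf W=w(r)\,\mathbf r/r.$$

Here $w=r$ for $r\le1$, $w=(1-s)^2$ in the shell $r=1+s/5$ with $0\le s\le1$, and $w=0$ beyond it. The divergence of $\mathbf W$ is 3 in the sphere and $-\tau/r$ in the shell, where

$$\tau=4(1-s)(2+s),\qquad \int\tau\,dr=\frac{14}{15},\qquad \int\tau^2dr=5.44.$$

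Only one-body and two-body terms appear in Eq. (3), for two reasons. First, $\Psi$ is a gradient, so $\langle|\nabla\Psi|^2\rangle=\langle(\operatorname{div}\Psi)^2\rangle$. Second, no point of a sphere lies in the shells of two other spheres. Indeed, the squared distances from any point to three centers add up to at least one third of the sum of their squared mutual distances, hence to at least 4, whereas $1+2(6/5)^2<4$.

The number density of the spheres is $3p/4\pi$. Eq. (3) therefore gives

$$\frac{K-g}{p}\le\Delta(1-\alpha)^2+8.44\,g\alpha^2+\overline{\sum_iP(d_i)},\tag{15}$$

$$P=2\alpha\left[\Delta(1-\alpha)-3g\alpha\right]A+\alpha^2\Delta B+\alpha^2gC.$$

The bar is the average over the central sphere, and

$$A=\int\omega\,r\tau\,dr,\qquad B=\int\omega\,(r^2w'^2+2w^2)\,dr,\qquad C=\frac1{2d}\iint_{r+r'>d}\tau(r)\tau(r')\,dr\,dr'.$$

All the integrals run over $1\le r\le6/5$. The factor

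$$\omega(r,d)=\frac{\max\{0,\,1-(d-r)^2\}}{4dr}$$

is the fraction of a spherical surface of radius $r$ that lies inside a neighbor at distance $d$. The terms $A$ and $B$ come from the overlap of a shell with a sphere. The term $C$ comes from the overlap of two shells, integrated in bipolar coordinates. All three vanish for $d\ge2.4$.

At contact, using $(2-s/5)/r\le2$ in the second term of $B$,

$$A(2)=\frac1{50}\int_0^1s\left(2-\frac s5\right)(2-s-s^2)\,ds=0.0158,$$

$$B(2)\le\frac1{200}\int_0^1\left[100s(1-s)^2\left(2+\frac s5-\frac{s^2}{25}\right)+4s(1-s)^4\right]ds=0.087,$$

$$C(2)=\frac14\left(\frac{14}{15}\right)^2=\frac{49}{225}.$$

Now let $d=2+\delta$ with $\delta\le2/5$, and put $y=r-1\le1/5$. For $\delta<y$,

$$\frac{\omega(r,d)}{\omega(r,2)}\le\left(1-\frac\delta y\right)\left(1+\frac\delta{2-y}\right)\le1-4\delta\le L(d),$$

and for $\delta\ge y$ the ratio is zero. Thus $A(d)\le A(2)L(d)$ and $B(d)\le B(2)L(d)$.

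Next, $C(d)/C(2)$ equals $(1+\delta/2)^{-1}$ times the probability that $y+y'>\delta$, where $y$ and $y'$ are independent with density proportional to $\tau$. Since $\tau$ decreases, this probability is at most its value for the uniform density on $[0,1/5]$.

- For $\delta\le1/5$ that value is $1-12.5\delta^2$, and
$$1.05\,(1+\delta/2)L-(1-12.5\delta^2)\ge0.05-1.5\delta+11.4\delta^2>0.$$
- For $1/5\le\delta\le2/5$ it is $12.5(0.4-\delta)^2\le1-2.5\delta\le L$.

Hence $C(d)\le1.05\,C(2)L(d)$.

Choose $\alpha=\Delta/[2(\Delta+6g)]$. The coefficient of $A$ in $P$ is then positive, so Eq. (14) can be applied to all three terms. Eq. (15) becomes

$$\frac{K-g}p\le\Delta\,(1-1.6208\alpha+1.6648\alpha^2)+10.0464\,g\alpha^2$$

$$\le\Delta-1.62\,\alpha\Delta+1.675\,\alpha^2(\Delta+6g)=\Delta-0.39125\,\frac{\Delta^2}{\Delta+6g}.$$

This proves Eq. (13).

The right-hand side of Eq. (13) increases with $k$. At 80 K and $k=0.552$ it equals 0.3124, which is less than the measured $K$. Thus, for every isotropic packing of equal spheres, Eq. (8) with $z=0.44$ gives

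$$k(80)>0.552,\qquad k(140)/k(80)\le0.988.\tag{16}$$

This is a worst case over all arrangements. Published simulations of random hard spheres give $\zeta\approx0.13$ at $p=0.6$.[11] If $\zeta\le0.15$ for the actual powder, then $k(80)\ge0.66$, $k(140)\ge0.61$, and the fall is at least 7.5%. Such values would remove most of the gap between Ref. 1 and the compacted samples.[2,3] This last estimate is conditional, because $\zeta$ was not measured.

**Lower temperatures.** One conclusion holds over the whole interval and needs no isotropy. For any direction of the heat flow, $F$ is a minimum of linear functions of $x$. It is therefore concave, with $F(1)=1$ and $F\le px+q$. Consequently $\lambda=p(x-1)/(F-1)$ is at least 1 and is non-decreasing in $x$. Since $k/g=1+\lambda/u$ and $k_\parallel/g=1+1/u$,

$$\frac{k}{k_\parallel}=1+\frac{\lambda-1}{1+u}\quad\text{is a non-decreasing function of }K/g.\tag{17}$$

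Where the published curve has a larger logarithmic slope than the conductivity of helium, the true slope is at least as large. Where it has a smaller one, as on a plateau, the true slope is at least as small. Both corrections lead towards a crystalline maximum, and Eq. (2) gives the most glass-like reading of the data in this sense.

Furthermore, $u\le q/3$ wherever $k_\parallel\ge9.58\,g$. At such a temperature every $k\ge k_1$ is compatible with the measured $K$, so the data set no upper limit on $k$.

**Accuracy and scope.** Numbers are given only above 80 K, where Ref. 1 reports its data in analytic form, and Eq. (1) is treated as exact. A 1% error in $K(140)$ changes the ratios in Table 1 by 1.2–1.6% for $0.1\le z\le1$. The fall in Eq. (16) is thus comparable to a plausible experimental error, while that in Eq. (12) is well outside it.

The grains of Ref. 1 contain submicron pores. If these are counted as part of the solid, $k$ refers to the porous grain material. Temperature jumps or rarefaction of the gas can only lower $K$ at given $k$. They leave the lower limits on $k$ valid but may affect the other limits.

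The control run on ice in Ref. 1 does not determine $F$ for the hydrate. It was made at a different contrast, after warming to 230–240 K. The similarity to dioxolane hydrate noted in Ref. 1 remains circumstantial evidence for glass-like behavior, which is not excluded here.

The question can be settled without knowing the geometry. If the composition of the exchange gas is adjusted so that $K/g$ stays constant, then $x$ is constant and $k(T)$ is exactly proportional to $K(T)$.

## 4. Conclusions

Sharp limits have been obtained for the conductivity of a solid, and for its change with temperature, from measurements on a gas-filled isotropic powder. For methane hydrate at 80–140 K they replace the published line by Eq. (9). The conductivity exceeds 0.50 W/(m K), and it can rise with temperature only if it stays below 0.528 W/(m K). The same data imply a falling conductivity for polyhedral grains with shape factor up to 3.9 and for all isotropic packings of equal spheres. The hydrate remains a much poorer conductor than ice, but its glass-like slope in this interval is not established by the powder measurement.

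## 5. References

1. A. I. Krivchikov, B. Ya. Gorodilov, O. A. Korolyuk, V. G. Manzhelii, H. Conrad, W. Press. *J. Low Temp. Phys.* **139**, 693 (2005); arXiv preprint, December 2004.
2. W. F. Waite, L. A. Stern, S. H. Kirby, W. J. Winters, D. H. Mason. *Geophys. J. Int.* **169**, 767 (2007).
3. E. J. Rosenbaum, N. J. English, J. K. Johnson, D. W. Shaw, R. P. Warzinski. *J. Phys. Chem. B* **111**, 13194 (2007).
4. N. J. English, J. S. Tse. *Phys. Rev. Lett.* **103**, 015901 (2009).
5. Z. Hashin, S. Shtrikman. *J. Appl. Phys.* **33**, 3125 (1962).
6. S. Prager. *J. Chem. Phys.* **50**, 4305 (1969).
7. D. J. Bergman. *Phys. Rep.* **43**, 377 (1978).
8. G. W. Milton. *J. Appl. Phys.* **52**, 5294 (1981); The Theory of Composites, Cambridge University Press, 2002.
9. R. C. McPhedran, D. R. McKenzie, G. W. Milton. *Appl. Phys. A* **29**, 19 (1982); E. Cherkaeva, K. M. Golden. *Waves Random Media* **8**, 437 (1998).
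10. M. Beran. *Nuovo Cimento* **38**, 771 (1965).
11. C. A. Miller, S. Torquato. *J. Appl. Phys.* **68**, 5486 (1990); S. Torquato, Random Heterogeneous Materials, Springer, 2002.
12. S. Torquato, J. Rubinstein. *J. Appl. Phys.* **69**, 7118 (1991).
13. J. J. Hurly, M. R. Moldover. *J. Res. Natl. Inst. Stand. Technol.* **105**, 667 (2000).
14. T. Hales et al. *Forum Math. Pi* **5**, e2 (2017); arXiv:1501.02155.

Table 1. Conversions of the same measured data, in W/(m K). For $0<z\le1$, the entries at 80 K and the ratios are respectively lower and upper limits for the class of samples named.

| $z$ | Class of samples | $k_z$(80 K) | $k_z$(140 K) | Ratio |
|---|---|---|---|---|
| – | parallel layers, Ref. 1 | 0.4468 | 0.4594 | 1.028 |
| 1 | all isotropic samples | 0.5016 | 0.5072 | 1.011 |
| 0.62 | polyhedral grains, $\gamma\le3.9$ | 0.5275 | 0.5272 | 0.999 |
| 0.44 | all isotropic packings of equal spheres | 0.5516 | 0.5446 | 0.987 |
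| 0.15 | samples with $\zeta\le0.15$ | 0.6612 | 0.6114 | 0.925 |
| 0.10 | polyhedral grains, $\gamma\le5/3$ | 0.7162 | 0.6383 | 0.891 |
| 0 | opposite limit for all isotropic samples | 1.306 | 0.766 | 0.587 |
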